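# THE ERROR TERM IN THE QUENCHED CENTRAL LIMIT THEOREM FOR RANDOM WALK IN MARKOVIAN ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

*We determine the error in the quenched central limit theorem for a bounded-range random walk in a Markovian environment on $\mathbb Z^d$ satisfying Dobrushin's condition. The dependence of the walk on the environment need not be weak. The Kolmogorov distance to the Gaussian is at most of order $n^{-1/4}$, $(\log n/n)^{1/2}$ and $n^{-1/2}$ for $d=1$, $d=2$ and $d\ge3$, respectively, and these orders are optimal. We identify the leading random term, prove laws of the iterated logarithm with exact constants for $d\le2$, and obtain a quenched local limit theorem with optimal error.*

## 1. Introduction

Dolgopyat, Keller and Liverani [11] proved a quenched central limit theorem (CLT) for random walks in a mixing Markovian environment. They verified their abstract hypotheses for systems of coupled Markov chains under three restrictions: a Dobrushin condition, polynomial decay of the interaction, and weak dependence of the walk on the environment. The last restriction was removed in [12] for independent chains. Building on [23], Bethuelsen and Völlering [5, Corollary 1.4] removed it for finite-state environments that couple exponentially fast and satisfy the spatial mixing hypotheses of [11]. The statements of these theorems contain no speed of convergence. For related results see [2, 8].

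Much more is known when the environment is independent in time. For weak disorder, random corrections of the three orders above were found for cumulants and smooth observables in [3, 6, 10]. Gaussian fluctuations without a smallness assumption are studied in [1, 13]. For flows that are white in time, Dunlap and Gu [14] proved a local theorem with relative $L^2$ error $n^{-1/6}\sqrt{\log n}$ for $d=1$ and $n^{-1/(d+2)+\varepsilon}$ for $d\ge2$. A local theorem without a rate is proved in [4] for a walk on oriented percolation in $d\ge3$.

Here we keep only the Dobrushin condition, in fact only a coupling property that it implies, together with a weak form of ellipticity. We bound the error in the quenched CLT optimally, uniformly over quadrants, and we compute its asymptotics in law and almost surely. Correlations in time, and interactions that are merely summable, turn out to affect only the constants.

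Several tools are standard. The averaged estimates use the Nagaev–Guivarc'h method [19], a combination of seminorms as in [17], forced steps as in [9], and sums of coupling probabilities over a cone in the spirit of [23]. Exposing the environment one time layer at a time, and bounding the resulting martingale by encounters of two walks, goes back to [7, 22]. The resulting inequalities have a large constant in front of the unknown. The main work is to close them without a small parameter, which is done in Propositions 4.3 and 4.4.

Section 2 states the results. Section 3 treats the averaged walk and Section 4 the quenched kernel. Section 5 proves the main theorem, and Section 6 treats the concrete models. The Appendix states the limit theorems that we quote.

**Convention.** We write $a\lesssim b$ for $a\le Cb$. Constants $c,C>0$ may depend on the model and on the exponents $k\ge2$ and $\beta$ below, but never on the initial configuration. On $\mathbb R^d$, $|\cdot|$ is the maximum norm and $\le$ is the coordinatewise order.

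## 2. Model and results

### 2.1. The walk and its environment

Let $I$ be a standard Borel space, $\Theta=I^{\mathbb Z^d}$ and $(\tau^z\theta)^q=\theta^{q+z}$. The environment $(\theta_t)$ is a Markov chain on $\Theta$ with kernel
$$P(\theta,\cdot)=\bigotimes_{q\in\mathbb Z^d}K(\tau^q\theta,\cdot),$$
where $K$ is a probability kernel from $\Theta$ to $I$. Let $\mathcal K$ be its Markov operator and $\mathcal F_t=\sigma(\theta_s:s\le t)$. A function $f$ on $\Theta$ has *weights* $(a_q)$, and *total weight* $\sum_q a_q$, if $|f(\theta)-f(\theta')|\le\sum_qa_q\mathbf 1\{\theta^q\ne\theta'^q\}$ for all $\theta,\theta'$.

**Assumption (B1)** (*Coupling*). There is a translation invariant Markovian coupling $\mathbb Q$ of two copies of the environment, and there are $\eta\in(0,1)$ and $c_t(x)\ge0$, such that
$$\mathbb Q_{\theta,\theta'}(\theta_t^x\ne\theta_t'^x)\le\sum_{q:\,\theta^q\ne\theta'^q}c_t(q-x),\qquad \sum_xc_t(x)\le C\eta^t .$$

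Thus $\mathcal K^t$ multiplies total weights by at most $C\eta^t$. It follows that the chain has a unique invariant law $\mu_e$, which is translation invariant.

Given the environment, the walk starts at $X_0=0$ and jumps from $x$ to $x+z$ at time $t$ with probability $\pi_z(\tau^x\theta_t)$. The functions $\pi_z$ are measurable, depend only on $(\theta^q)_{|q|\le R}$, and vanish for $z$ outside a set $\Lambda\subset\{|z|\le R\}$.

**Assumption (B2)** (*Ellipticity*). The set $\Lambda$ lies in no affine hyperplane, and $\mu_e(\pi_z)>0$ for $z\in\Lambda$. There are distinct $z_0,z_1\in\Lambda$ and $\gamma\in(0,\frac12)$ with $\pi_{z_0},\pi_{z_1}\ge\gamma$.

Let $\Gamma$ be the group generated by $\Lambda-\Lambda$, and $|\Gamma|$ its index in $\mathbb Z^d$. Then $X_t\in\mathbb L_t:=tz_0+\Gamma$. Sums over the position at time $t$ run over $\mathbb L_t$.

We write $p_{s,t}(x,y)$ for the quenched transition probabilities, and set $p_n(y)=p_{0,n}(0,y)$ and $\rho_{s,t}(y)=\sum_xp_{s,t}(x,y)$. The law of the environment and the walk when $\theta_0=\theta$ is $\mathbb P_\theta$. The law of the two-sided stationary environment is $\mathbb P$. Unless stated otherwise, $\|\cdot\|_k$ and "almost surely" refer to $\mathbb P_\theta$, for an arbitrary $\theta$.

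### 2.2. The environment seen from the particle

The chain $\tau^{X_t}\theta_t$ has Markov operator $Sf=\sum_z\pi_zT_zf$, where $T_zf=\mathcal K(f\circ\tau^z)$.

**Proposition 2.1.** *Assume (B1) and (B2).*

(a) *$S^n(\sum_zz\pi_z)$ converges uniformly and exponentially fast to a constant $v$. Moreover, $X_n/n\to v$ almost surely, and $n^{-1}\mathbb E_\theta(X_n-nv)^{\otimes2}$ converges to a positive definite matrix $\Sigma$ independent of $\theta$.*

(b) *Under $\mathbb P$, the limit $\rho(t,y)=\lim_{m\to\infty}\rho_{t-m,t}(y)$ exists in every $L^k$, is positive, and has mean one. The measure with density $\mathbb E[\rho(0,0)\mid\theta_0]$ with respect to $\mu_e$ is $S$-invariant.*

(c) *Let $h=\sum_{n\ge0}S^n(\sum_zz\pi_z-v)$. The series*
$$B=|\Gamma|\sum_{z\in\Gamma}B_z,\qquad B_z=\mathbb E\big[\rho(0,0)\rho(0,z)\operatorname{Cov}\big(h(\theta_0),h(\tau^z\theta_0)\mid\theta_{-1}\big)\big],$$
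*converges absolutely to a symmetric nonnegative matrix.*

Up to a bounded error, the centered quenched mean of $X_n$ is
$$\mathfrak m_n=\sum_xp_n(x)\big(x-nv+h(\tau^x\theta_n)\big)-h(\theta_0).$$

### 2.3. The error in the quenched CLT

Let $G_t$ and $\Phi_t$ be the density and distribution function of $\mathcal N(0,t\Sigma)$. Put $\Phi=\Phi_1$, $g_t=|\Gamma|G_t$ and
$$F_n(u)=\sum_{x\le nv+\sqrt n\,u}p_n(x),\qquad\kappa_n=\sup_{u\in\mathbb R^d}|F_n(u)-\Phi(u)|.$$
The relevant scale is
$$r_n=\Big(\frac1n\sum_{t=1}^nt^{-d/2}\Big)^{1/2}\asymp\begin{cases}n^{-1/4},&d=1,\\(\log n/n)^{1/2},&d=2,\\ n^{-1/2},&d\ge3.\end{cases}$$

**Theorem 1.** *Assume (B1) and (B2). For every $k$ and every initial configuration, $\|\kappa_n\|_k\le Cr_n$. In addition, the following hold, with convergence of functions understood in the uniform norm.*

(i) *If $d=1$, then $n^{1/4}(F_n-\Phi)$ converges in law to the continuous centered Gaussian process with covariance*
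$$B\int_0^1\!\!\int_{\mathbb R}G_t(x)^2\,G_{1-t}(u-x)\,G_{1-t}(u'-x)\,dx\,dt.\tag{2.1}$$
*Almost surely,*
$$\limsup_{n\to\infty}\frac{n^{1/4}\kappa_n}{\sqrt{2\log\log n}}=\Big(\frac{B}{4\sqrt\pi\,\Sigma^{3/2}}\Big)^{1/2}.$$

(ii) *If $d=2$, let $B'=B/(4\pi\sqrt{\det\Sigma})$. Then $(n/\log n)^{1/2}(F_n-\Phi)$ converges in law to $\nabla\Phi\cdot\zeta$, where $\zeta\sim\mathcal N(0,B')$. Almost surely,*
$$\limsup_{n\to\infty}\frac{\sqrt n\,\kappa_n}{\sqrt{2\log n\,\log\log\log n}}=\sup_u\big(\nabla\Phi(u)\cdot B'\nabla\Phi(u)\big)^{1/2}.$$

(iii) *If $d\ge3$, then almost surely $\mathfrak m_n$ has a limit $\mathfrak m_\infty$,*
$$\sqrt n\,(F_n-\mathbb E_\theta F_n)\to-\nabla\Phi\cdot\mathfrak m_\infty,$$
*and $0<\liminf\sqrt n\,\kappa_n\le\limsup\sqrt n\,\kappa_n<\infty$.*

In particular, for $d\le2$ the order of $\|\kappa_n\|_k$ is exactly $r_n$ if and only if $B\neq0$. When $B=0$, as happens if the local drift is constant, we obtain $o(r_n)$ but do not determine the exact order.

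For $\beta\ge d+2$ and $t\ge1$, let $\varphi_t(x)=t^{-d/2}(1+|x|/\sqrt t)^{-\beta}$.

**Theorem 2.** *Assume (B1) and (B2). For all $k,\beta$, all $n\ge1$ and $y\in\mathbb L_n$,*
$$\big\|p_n(y)-g_n(y-nv)\,\rho(n,y)\big\|_{L^k(\mathbb P)}\le Cr_n\,\varphi_n(y-nv).$$
*The same bound holds under every $\mathbb P_\theta$ with $\rho_{0,n}(y)$ in place of $\rho(n,y)$.*

Summing over $y$ gives the rate $r_n$ in total variation.

### 2.4. Concrete models

**Theorem 3.** (i) *Assumption (B1) holds under Dobrushin's condition*
$$d_{\rm TV}\big(K(\theta,\cdot),K(\theta',\cdot)\big)\le\sum_qd_q\mathbf 1\{\theta^q\ne\theta'^q\},\qquad\sum_qd_q<1.\tag{2.2}$$
*Hence Theorems 1 and 2 apply, with the environment started from $\mu_e$, to every model of [11, Section 2.4] satisfying (A5), (A6), (A7) and (A9)(a) of that paper.*

(ii) *Assumption (B1) also holds if $I=\{0,1\}$, the function $K(\cdot,\{1\})$ is local and increasing, and $\mathbb P_{\mathbf 1}(\theta_t^0=1)-\mathbb P_{\mathbf 0}(\theta_t^0=1)$ decays exponentially.*

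(iii) *For each $d$ there is a model satisfying (2.2) and (B2) for which $B\ne0$ and the factor $r_n$ in Theorem 2 cannot be improved.*

**Remark 2.2.** The long range bound (A8) and the smallness conditions (A9)(b), (c) of [11] are not needed. We do use the conditional independence of the sites, so we make no claim under the abstract hypotheses (A0)–(A5) of [11] alone.

## 3. Proofs: the averaged walk

### 3.1. A spectral gap

Fix $\sigma\in(\eta,1)$ and define
$$D(\theta,\theta')=\sum_{t\ge0}\sigma^{-t}\sum_{|x|\le R(t+1)}\mathbb Q_{\theta,\theta'}(\theta_t^x\ne\theta_t'^x).$$
Then $D\ge1$ if $\theta$ and $\theta'$ differ in $\{|q|\le R\}$. By (B1), $D(\theta,\theta')\le\sum_qw(q)\mathbf 1\{\theta^q\ne\theta'^q\}$ for a summable function $w$.

Let $[f]$ be the least constant such that $|f(\theta)-f(\theta')|\le[f]D(\theta,\theta')$ for all $\theta,\theta'$. Let $\mathcal B$ be the Banach space of measurable functions with finite norm $\|f\|_\infty+[f]$. Note that $f\circ\tau^x$ has weights $[f]\,w(\cdot-x)$.

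For $|z|\le R$, the Markov property of the coupling gives $\mathbb Q_{\theta,\theta'}[D(\tau^z\theta_1,\tau^z\theta_1')]\le\sigma D(\theta,\theta')$. Since $T_z$ preserves $\mu_e$,
$$[T_zf]\le\sigma[f],\qquad\|T_z^mf-\mu_e(f)\|_\infty\lesssim\sigma^m[f].\tag{3.1}$$

Put $S_\xi f=\sum_ze^{i\xi\cdot z}\pi_zT_zf$ and $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\mathbb Z\}$.

**Lemma 3.1.** *On $\mathcal B$, the number $1$ is a simple eigenvalue of $S$, and the rest of the spectrum lies in a disc of radius less than one. For $\xi\in\mathbb R^d\setminus\Gamma^*$, the spectral radius of $S_\xi$ is less than one.*

*Proof.* Let $|f|_*$ be the oscillation of $f$ if $\xi=0$, and $\|f\|_\infty$ if $\xi\notin\Gamma^*$. By (3.1), $[S_\xi f]\le\sigma[f]+2|f|_*$. For $\xi=0$ we first subtract a constant from $f$. Hence
$$[S_\xi^nf]\le\sigma^n[f]+C|f|_*.$$

Write $T=T_{z_0}$. There is $a>0$ such that, for large $m$,
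$$|T^mS_\xi T^mf|_*\le(1-a)|f|_*+C\sigma^m[f].$$
For $\xi=0$ this is immediate from (3.1). Otherwise, (3.1) gives
$$T^mS_\xi T^mf=\mu_e(f)\big(\mu_e(S_\xi1)+O(\sigma^m)\big)+O(\sigma^m[f]),$$
and $|\mu_e(S_\xi1)|=|\sum_z\mu_e(\pi_z)e^{i\xi\cdot z}|<1$.

Since $\pi_{z_0}\ge\gamma$, the operator $S_\xi^{2m+1}$ is the sum of $\gamma^{2m}e^{2im\xi\cdot z_0}T^mS_\xi T^m$ and an operator that multiplies $|\cdot|_*$ by at most $1-\gamma^{2m}$. Therefore
$$|S_\xi^{2m+1}f|_*\le(1-a\gamma^{2m})|f|_*+C\gamma^{2m}\sigma^m[f].$$
With $\varepsilon=a\gamma^{2m}/(2C)$, it follows that
$$|S_\xi^{2m+1}f|_*+\varepsilon[S_\xi^{2m+1}f]\le(1-\tfrac12a\gamma^{2m})|f|_*+(1+2C^2/a)\sigma^m\varepsilon[f].$$
For large $m$ this is a strict contraction, on $\mathcal B$ modulo constants if $\xi=0$ and on $\mathcal B$ otherwise. □

Thus $v$ and $h$ are well defined, the components of $h$ belong to $\mathcal B$, and $h-Sh=\sum_zz\pi_z-v$. Consequently
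$$M_t=X_t-tv+h(\tau^{X_t}\theta_t)\tag{3.2}$$
is a martingale with bounded increments.

By analytic perturbation theory, for complex $\xi$ near $0$,
$$e^{-in\xi\cdot v}S_\xi^n1=\lambda(\xi)^nh_\xi+O(e^{-cn})\quad\text{in }\mathcal B,\tag{3.3}$$
where $\lambda$ and $h_\xi$ are analytic, $\lambda(0)=1$ and $h_0=1$. Differentiating $e^{-i\xi\cdot v}S_\xi h_\xi=\lambda h_\xi$ shows that $\nabla\lambda(0)=0$, and that $h_\xi=i\xi\cdot h+O(|\xi|^2)$ modulo constants. Write $\lambda(\xi)=1-\frac12\xi\cdot\Sigma\xi+O(|\xi|^3)$. Differentiating (3.3) twice gives $\mathbb E_\theta(X_n-nv)^{\otimes2}=n\Sigma+O(1)$.

To see that $\Sigma>0$, take $e\ne0$ and $z\in\Lambda$ with $e\cdot z\ne e\cdot z_0$. For large $m$ we have $T_{z_0}^m\pi_z\ge\mu_e(\pi_z)/2$. So each of the two step sequences $(z_0,\dots,z_0,z)$ and $(z_0,\dots,z_0)$ of length $m+1$ has probability bounded below, uniformly in $\theta$. Repeat each sequence $j$ times, with $j$ large and fixed. As $h$ is bounded, the variance of $e\cdot M_{j(m+1)}$ is bounded below, uniformly in $\theta$. Orthogonality of martingale increments then gives $e\cdot\Sigma e>0$.

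### 3.2. The averaged local theorem

For a position $x$ at time $t$ we write $\hat x=x-tv$. We shall use $\varphi_t(x)\le\varphi_t(y)(1+|x-y|/\sqrt t)^\beta$, as well as
$$\begin{gathered}\sum_x\varphi_t(x)\lesssim1,\qquad\sum_x\varphi_t(x)\varphi_s(y-x)\lesssim\varphi_{t+s}(y),\\ \sum_x\varphi_t(x)^2\varphi_s(y-x)^2\lesssim(t^{-d/2}+s^{-d/2})\,\varphi_{t+s}(y)^2,\end{gathered}\tag{3.4}$$
where $x$ runs over any translate of $\mathbb Z^d$. For the second bound, if $|y|\le\sqrt{t+s}$, bound the factor with the larger time by its maximum. Otherwise use that $|x|$ or $|y-x|$ is at least $|y|/2$. The third bound is the second one with exponent $2\beta$.

Let $\bar p_{n,y}(\theta)=\mathbb P_\theta(X_n=y)$.

**Lemma 3.2.** *For every $\beta$, $n\ge1$ and $y\in\mathbb L_n$,*
$$\|\bar p_{n,y}-g_n(\hat y)\|_\infty+[\bar p_{n,y}]\lesssim n^{-1/2}\varphi_n(\hat y),\tag{3.5}$$
$$\big[\bar p_{n,y}+\nabla g_n(\hat y)\cdot h\big]\lesssim n^{-1}\varphi_n(\hat y).\tag{3.6}$$

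*Proof.* If $|y|>2Rn$, then $\bar p_{n,y}=0$ and $|\hat y|\ge Rn$, so the bounds are clear. Otherwise exponentially small errors are harmless. We have
$$\bar p_{n,y}=\frac{|\Gamma|}{(2\pi)^d}\int_{\mathbb R^d/\Gamma^*}e^{-i\xi\cdot y}S_\xi^n1\,d\xi .$$
By Lemma 3.1, compactness and (3.3), we may replace the integrand by $\chi(\xi)e^{-i\xi\cdot\hat y}\lambda(\xi)^nh_\xi$, where $\chi$ is a smooth cutoff near $0$.

Put $\xi=\zeta/\sqrt n$. By the expansions of $\lambda$ and $h_\xi$, the function $\chi\lambda^nh_\xi-e^{-\zeta\cdot\Sigma\zeta/2}$ and each of its $\zeta$-derivatives are $O(n^{-1/2}e^{-c|\zeta|^2})$ in $\mathcal B$. Likewise, $\chi\lambda^nh_\xi-in^{-1/2}(\zeta\cdot h)e^{-\zeta\cdot\Sigma\zeta/2}$ and its derivatives are $O(n^{-1}e^{-c|\zeta|^2})$ in the seminorm $[\cdot]$. Integrating by parts $\lceil\beta\rceil$ times proves both bounds. □

Taking $\beta$ large in (3.5) and using Borel–Cantelli gives $X_n/n\to v$. This proves Proposition 2.1(a). Summing (3.5) over a quadrant gives
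$$\sup_u|\mathbb E_\theta F_n(u)-\Phi(u)|\lesssim n^{-1/2}.\tag{3.7}$$

## 4. Proofs: the quenched kernel

### 4.1. Exposing the environment

Let $Z_t$ be an $\mathcal F_{t-1}$-measurable function on $\mathbb L_t$, and let $f_{t,x}\in\mathcal B$ be real and nonrandom. Set
$$\Delta_t(Z,f)=\sum_xZ_t(x)\big\{f_{t,x}(\tau^x\theta_t)-\mathcal Kf_{t,x}(\tau^x\theta_{t-1})\big\}.$$
In all our applications this sum is finite.

**Lemma 4.1.** *We have*
$$\Big\|\sum_t\Delta_t(Z,f)\Big\|_k^2\lesssim\Big\|\sum_{t,x}Z_t(x)^2[f_{t,x}]^2\Big\|_{k/2}\le\sum_{t,x}\|Z_t(x)\|_k^2\,[f_{t,x}]^2 .$$

*Proof.* Given $\mathcal F_{t-1}$, the coordinates of $\theta_t$ are independent. As a function of them, $\Delta_t$ is centered and has weights $a_q=\sum_x|Z_t(x)|[f_{t,x}]w(q-x)$. Young's inequality gives
$$\sum_qa_q^2\lesssim U_t:=\sum_xZ_t(x)^2[f_{t,x}]^2.$$
Revealing the coordinates one at a time gives martingale increments bounded by $a_q$. So (M1) of the Appendix yields $\mathbb E[|\Delta_t|^j\mid\mathcal F_{t-1}]\lesssim U_t^{j/2}$ for $j=2,k$. Apply (M1) again, now in $t$, and use $\sum U_t^{k/2}\le(\sum U_t)^{k/2}$. □

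Call $Z$ a *solution* if $Z_{t+1}(y)=\sum_xZ_t(x)\pi_{y-x}(\tau^x\theta_t)$. Both $p_t$ and $\rho_{0,t}$ are solutions. For a solution $Z$ and a test function $\psi$, the martingale $\mathbb E[\sum_y\psi(y)Z_n(y)\mid\mathcal F_t]$ equals $\sum_xZ_t(x)f_{t,x}(\tau^x\theta_t)$, where
$$f_{t,x}=\sum_y\psi(y)\,\bar p_{n-t,\,y-x}.\tag{4.1}$$
Its increments are therefore $\Delta_t(Z,f)$. Similarly, the equation for $h$ shows that $\mathfrak m_n=\sum_{t=1}^n\Delta_t(p,h)$.

### 4.2. Encounters of two walks

**Lemma 4.2.** *Uniformly in $x,x'$,*
$$\Big\|\sum_{t<\ell}\sum_yp_{0,t}(x,y)p_{0,t}(x',y)\Big\|_k\lesssim\sqrt\ell .$$

*Proof.* Let $X,Y$ be conditionally independent walks in the same environment, and let $H=\sum_{t<\ell}\mathbf 1\{X_t=Y_t\}$. Choose a coordinate in which $z_0$ and $z_1$ differ. Let $N_t$ be that coordinate of the difference of the two martingales (3.2).

If $X_t=Y_t$, then $N_t=0$. With probability at least $\gamma^{2j}$, the walks then make $j$ steps $z_0$ and $j$ steps $z_1$, respectively. For a fixed large $j$ this forces $|N_{t+j}|\ge1$. Since $|N_t|$ is a submartingale,
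$$\gamma^{2j}\,\mathbb EH\le\sum_{t<\ell}\mathbb E\big(|N_{t+j}|-|N_t|\big)\le j\,\mathbb E|N_{\ell+j}-N_0|\lesssim\sqrt\ell .$$
This is uniform in the initial state of the chain $(\theta_t,X_t,Y_t)$. Ordering the encounter times and using the Markov property gives $\mathbb EH^i\le i!\,(C\sqrt\ell)^i$ for all integers $i\ge1$ (Khas'minskii's argument). The variable in the lemma is the conditional expectation of $H$ given the environment. □

### 4.3. An upper bound

**Proposition 4.3.** *For all $k,\beta$ and $n\ge1$, $\|p_n(x)\|_k\lesssim\varphi_n(\hat x)$.*

*Proof.* Let $\ell$ be a large integer and $T=\ell^2$. Until the last line, constants do not depend on $\ell$. Let $Q(a)$ be the cube of radius $\ell$ around $a\in\mathbb R^d$. For fixed $n_0$, the quantity
$$A=\max_{0\le n\le n_0}\ \sup_a\ \frac{\|p_n(Q(a))\|_k}{\ell^d\,\varphi_{n+T}(a-nv)}$$
is finite, because the steps are bounded.

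Given $n$ and $a$, choose $y\in\mathbb L_{n+T}$ within bounded distance of $a+Tv$. By (3.5), $\bar p_{T,y-x}\ge c\ell^{-d}$ for $x\in Q(a)\cap\mathbb L_n$. Hence $p_n(Q(a))\lesssim\ell^d\,\mathbb E[p_{n+T}(y)\mid\mathcal F_n]$. With $s=n+T-t$, Lemma 4.1 and (3.5) give
$$\ell^{-2d}\|p_n(Q(a))\|_k^2\lesssim\varphi_{n+T}(\hat y)^2+\Big\|\sum_{t=1}^n\sum_xp_t(x)^2s^{-1}\varphi_s(\hat y-\hat x)^2\Big\|_{k/2}.\tag{4.2}$$

Partition space–time into cubes of side $\ell$. Since $s\ge T/2$ on every cube that occurs, $s^{-1}\varphi_s(\hat y-\hat x)^2$ varies by a bounded factor on each cube. So does $\varphi_{t+T}(\hat x)$.

Consider a cube starting at time $t_0$. Walks that visit it lie, at time $t_0$, in a set $Q^+$ covered by a bounded number of cubes $Q(\cdot)$. Condition on $\mathcal F_{t_0}$ and apply Minkowski's inequality and Lemma 4.2. This gives
$$\Big\|\sum_{(t,x)\in\text{cube}}p_t(x)^2\Big\|_{k/2}\lesssim\sqrt\ell\,\|p_{t_0}(Q^+)\|_k^2\lesssim A^2\ell^{d-1/2}\sum_{(t,x)\in\text{cube}}\varphi_{t+T}(\hat x)^2,$$
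where the last sum runs over all $\ell^{d+1}$ integer points of the cube. By (3.4), the last term of (4.2) is thus at most
$$CA^2\ell^{d-1/2}\varphi_{n+T}(\hat y)^2\sum_{t=0}^{n+\ell}s^{-1}\big((t+T)^{-d/2}+s^{-d/2}\big)\lesssim A^2\ell^{-1/2}\varphi_{n+T}(\hat y)^2 .$$
Here we bounded the summand by $2\min(s,t+T)^{-1-d/2}$, whose sum is $O(\ell^{-d})$.

Therefore $A\le C+C\ell^{-1/4}A$. For a fixed large $\ell$, this bounds $A$ independently of $n_0$. Finally, $p_n(x)\le p_n(Q(x))$. □

In particular, $\|\rho_{s,t}(y)\|_k\lesssim1$. By the Markov property, these bounds and those below also hold conditionally on $\mathcal F_s$ for kernels started at time $s$.

### 4.4. The local limit theorem

**Proposition 4.4.** *For $y\in\mathbb L_n$ and $1\le m\le n$,*
$$\|p_n(y)-g_n(\hat y)\rho_{0,n}(y)\|_k\lesssim r_n\varphi_n(\hat y),\tag{4.3}$$
$$\|\rho_{0,n}(y)-\rho_{n-m,n}(y)\|_k\lesssim r_m.\tag{4.4}$$

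*Proof of (4.3).* Let $A$ be the best constant in (4.3) for $n\le n_0$. It is finite by Proposition 4.3. Take $m$ large, put $\delta=(2\gamma)^m$, choose $J$ with $(1-\delta)^J\le1/m$, and let $T=(Jm)^2$. Constants will not depend on $m,T$ or $n_0$. We show that
$$A\lesssim m^{-1/5}A+\sqrt T,\tag{4.5}$$
which suffices. For $n<8T$, Proposition 4.3 already gives (4.3) with constant $C\sqrt T$. So fix $8T\le n\le n_0$ and $y$, and put
$$Z_t=p_t-g_n(\hat y)\rho_{0,t},\qquad\epsilon=r_n\varphi_n(\hat y),\qquad L(\hat x)=1+|\hat x-\hat y|/\sqrt T.$$
Then $Z$ is a solution. Let $\varphi^*$ denote $\varphi$ with exponent $2\beta+1$.

*Step 1: rough bounds.* For $n/2\le t\le n$, use the definition of $A$, and apply the mean value theorem to $g_t(\hat x)-g_n(\hat y)$. This gives
$$\|Z_t(x)\|_k\lesssim\varphi_n(\hat y)\Big(Ar_n+\frac{\sqrt{n-t}+|\hat x-\hat y|}{\sqrt n}\Big)\Big(1+\frac{|\hat x-\hat y|}{\sqrt n}\Big)^\beta.\tag{4.6}$$
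By (3.5), $\mathbb E_\theta\rho_{0,t}(x)=1+O(t^{-1/2})$. Since $n^{-1/2}\le r_n$, we obtain, for $n-2T\le t\le n$,
$$\|Z_t(x)\|_k\lesssim(A+\sqrt T)\,\epsilon L(\hat x)^{\beta+1},\qquad|\mathbb E_\theta Z_t(x)|\lesssim\sqrt T\,\epsilon L(\hat x)^{\beta+1}.\tag{4.7}$$

*Step 2: local averages are smaller.* Let $\nu$ be the law of a sum of $m$ independent uniform choices from $\{z_0,z_1\}$. We claim that, for $n-2T\le t\le n$ and $x\in\mathbb L_{t+m}$,
$$\|(\nu*Z_t)(x)\|_k\lesssim(m^{-1/5}A+\sqrt T)\,\epsilon L(\hat x)^{\beta+1}.\tag{4.8}$$
The mean satisfies this bound by (4.7). For the fluctuation we use Lemma 4.1. At time $t'=t-s$, (4.1) and (3.5) give
$$[f_{t',a}]\lesssim s^{-1/2}\sum_{a'\in\mathbb L_t}\varphi^*_s(\hat a'-\hat a)\,\nu(x-a'),$$
and only points with $|\hat a'-\hat x|\le2Rm\lesssim\sqrt T$ contribute.

Suppose first that $t'\ge n/2$. For such $a'$, (4.6) yields
$$\|Z_{t'}(a)\|_k\lesssim\varphi_n(\hat y)L(\hat x)^{\beta+1}\big(Ar_n+\sqrt{sT/n}\big)\big(1+|\hat a'-\hat a|/\sqrt s\big)^{\beta+1}.$$
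The last factor turns $\varphi_s^*$ into $\varphi_s$. By Young's inequality, the squared $\ell^2$ norm of the convolution of $\varphi_s$ and $\nu$ is $O(\min(s^{-d/2},m^{-1/2}))$. So these times contribute to the bound in Lemma 4.1 at most
$$C\varphi_n(\hat y)^2L^{2\beta+2}\sum_{s\le n}\frac{A^2r_n^2+sT/n}{s}\min(s^{-d/2},m^{-1/2})\lesssim\epsilon^2L^{2\beta+2}\big(A^2m^{-1/2}\log m+T\big),$$
where $L=L(\hat x)$.

If $t'<n/2$, then $s\ge n/4$. Hence $[f_{t',a}]\lesssim n^{-1/2}\varphi_s(\hat x-\hat a)$, while $\|Z_{t'}(a)\|_k\lesssim\varphi_{t'}(\hat a)+\varphi_n(\hat y)$. By (3.4), these times contribute at most
$$C\big(r_n^2\varphi_n(\hat x)^2+n^{-d/2}\varphi_n(\hat y)^2\big)\lesssim\epsilon^2L^{2\beta}.$$
This proves (4.8).

*Step 3: cancellation.* By (B2), $p_{t,t+m}(a,x)=\delta\,\nu(x-a)+(1-\delta)\Pi_t(a,x)$, where $\Pi_t$ is a stochastic kernel of range $Rm$. Hence
$$|Z_{t+m}|\le\delta|\nu*Z_t|+(1-\delta)|Z_t|\Pi_t.$$
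Iterate this $J$ times, ending at $t_1=n-T$. For a function $U$ of the position at a given time, write $\langle U\rangle=\sum_x|U(x)|\varphi_T^*(\hat y-\hat x)$. During $Jm=\sqrt T$ steps, $\hat x$ moves by at most $2R\sqrt T$, so the weight changes by a bounded factor. Consequently
$$\langle Z_{t_1}\rangle\lesssim\sum_{j=1}^J\delta(1-\delta)^{j-1}\langle\nu*Z_{t_1-jm}\rangle+(1-\delta)^J\langle Z_{t_1-Jm}\rangle .$$
Since $\sum_x\varphi_T^*(\hat y-\hat x)L(\hat x)^{\beta+1}\lesssim1$, the bounds (4.7) and (4.8) give $\|\langle Z_{t_1}\rangle\|_k\lesssim(m^{-1/5}A+\sqrt T)\epsilon$.

Finally, $Z_n(y)=\sum_xZ_{t_1}(x)p_{t_1,n}(x,y)$. Conditioning on $\mathcal F_{t_1}$ and using Proposition 4.3 with exponent $2\beta+1$, we find $\|Z_n(y)\|_k\lesssim\|\langle Z_{t_1}\rangle\|_k$. This proves (4.5). □

*Proof of (4.4).* Let $t=n-m$ and $U=\sum_a\rho_{0,t}(a)g_m(\hat y-\hat a)$. Insert (4.3), conditionally on $\mathcal F_t$, into $\rho_{0,n}(y)=\sum_a\rho_{0,t}(a)p_{t,n}(a,y)$. We get $\|\rho_{0,n}(y)-U\rho_{t,n}(y)\|_k\lesssim r_m$.

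By (3.5), $U$ is within $O(m^{-1/2})$ of $\mathbb E[\rho_{0,n}(y)\mid\mathcal F_t]$ in $L^k$. This martingale starts at $1+O(n^{-1/2})$. By Lemma 4.1, its fluctuation up to time $t$ has squared norm at most $C\sum_{s\ge m}s^{-1-d/2}\lesssim r_m^2$. So $\|U-1\|_k\lesssim r_m$. Since $U$ is $\mathcal F_t$-measurable and $\rho_{t,n}(y)$ has bounded conditional moments, (4.4) follows. □

*Proof of Theorem 2 and Proposition 2.1(b).* By (4.4) and stationarity, $\rho$ exists and $\|\rho(n,y)-\rho_{n-m,n}(y)\|_{L^k(\mathbb P)}\lesssim r_m$. Together with (4.3), this proves Theorem 2.

Translation invariance gives $\mathbb E\rho=1$. The field $\rho$ is a solution and $\rho(0,0)$ is $\mathcal F_{-1}$-measurable. Hence
$$\mathbb E[\rho(0,0)Sf(\theta_0)]=\sum_z\mathbb E\big[\rho(-1,-z)\pi_z(\tau^{-z}\theta_{-1})f(\theta_0)\big]=\mathbb E[\rho(0,0)f(\theta_0)].$$
Since $\rho(1,z_0)\ge\gamma\rho(0,0)$, the event $\{\rho(0,0)>0\}$ is almost surely invariant under the space–time shift $(1,z_0)$. By (B1) this shift is mixing on cylinder events, hence ergodic. So the event has probability one. □

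## 5. Proofs: the error in the CLT

### 5.1. Uniformity in time and in the quadrant

Let $Q$ be a product of possibly unbounded intervals, and write $s=n-t$. Then
$$p_n(Q)-\mathbb E_\theta p_n(Q)=\sum_{t=1}^{n-1}\Delta_t(p,f),\qquad f_{t,x}=\sum_{y\in Q}\bar p_{s,y-x}.$$
Since $\sum_y\bar p_{s,y-x}=1$, the seminorm of $f_{t,x}$ can also be estimated by summing over the complement of $Q$. Thus (3.5) gives $[f_{t,x}]\lesssim s^{-1/2}\chi_s(x+sv)$, where
$$\chi_s(a)=\min\Big\{\sum_{y\in Q}\varphi_s(y-a),\ \sum_{y\notin Q}\varphi_s(y-a)\Big\}.$$
We claim that
$$\sum_x\varphi_t(\hat x)^2\chi_s(x+sv)^2\lesssim t^{-d/2}\min\Big\{\sqrt{s/n},\ \sum_{y\in Q}\varphi_n(\hat y)\Big\}.\tag{5.1}$$
As $\chi_s\lesssim1$, the left side is at most $Ct^{-d/2}\sum_x\varphi_t(\hat x)\chi_s(x+sv)$. The second bound then follows from (3.4). The first is trivial for $t\le n/2$. For $t>n/2$, use $\chi_s(a)\lesssim(1+\varrho_a/\sqrt s)^{-2}$, where $\varrho_a$ is the distance from $a$ to the hyperplanes bounding $Q$. The one-dimensional marginals of $\varphi_t$ are $O(n^{-1/2})$, and the claim follows. We also record that
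$$\sum_{t=1}^{n-1}t^{-d/2}s^{-1}(s/n)^{1/4}\lesssim r_n^2.\tag{5.2}$$

Choose $x_n\in\mathbb L_n$ within bounded distance of $nv$. For $a\in\mathbb Z^d$, let $\mathcal E(n,a)=p_n(Q)-\mathbb E_\theta p_n(Q)$ with $Q=\{y\le x_n+a\}$. On $\mathcal T_N=\{N,\dots,2N\}\times\mathbb Z^d$ use the metric
$$\varrho\big((n,a),(n',a')\big)=\frac{|n-n'|}N+\sum_{i=1}^d\Big|\arctan\frac{a_i}{\sqrt N}-\arctan\frac{a_i'}{\sqrt N}\Big|.$$
For $\delta\le1$, this space has $\delta$-nets with $O(\delta^{-d-1})$ points.

**Lemma 5.1.** *We have $\|\sup_{\mathcal T_N}|\mathcal E|\|_k\lesssim r_N$ and, for $\delta\le 1$,*
$$\Big\|\sup_{\varrho(\iota,\iota')\le\delta}|\mathcal E(\iota)-\mathcal E(\iota')|\Big\|_k\lesssim\delta^{1/16}r_N.$$

*Proof.* Lemma 4.1, Proposition 4.3, (5.1) and (5.2) give $\|\mathcal E(n,a)\|_k\lesssim r_N$. By (M4), it is enough to show that increments have $L^k$ norm $O(\varrho^{1/8}r_N)$.

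Changing one coordinate of $a$ adds or removes a box $Q$ with $\sum_{y\in Q}\varphi_n(\hat y)\lesssim\varrho$. The minimum in (5.1) is then $O(\varrho^{1/2}(s/n)^{1/4})$, and (5.2) gives the required bound.

Now fix $a$, and let $n'=n+j$ and $z=x_{n'}-x_n=jv+O(1)$. For $s\ge j$, (3.6) and the mean value theorem for $\nabla g$ give
$$[\bar p_{s+j,\,y+z-x}-\bar p_{s,\,y-x}]\lesssim(j/s)^{1/2}s^{-1/2}\varphi_s(y-x-sv).$$
These differences sum to zero over $y$. So the two families $f_{t,x}$ differ by $O((j/s)^{1/2}s^{-1/2}\chi_s(x+sv))$ in seminorm. We apply (5.1) and (5.2), using $(j/s)\sqrt{s/n}\le(j/n)^{1/4}(s/n)^{1/4}$.

There remain at most $2j$ final increments of each martingale. We estimate them separately, using $\sqrt{s/n}\le(2j/n)^{1/4}(s/n)^{1/4}$ for $s\le2j$. Altogether the squared norm is $O((j/n)^{1/4}r_N^2)$. □

Together with (3.7), this proves $\|\kappa_n\|_k\lesssim r_n$.

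To identify the leading term, sum (3.6) over $Q=\{y\le b\}$. The Riemann sum of $\nabla g_s$ over a quadrant differs from the corresponding value of $\nabla\Phi_s$ by $O(1/s)$. Hence, uniformly in $b$ and $x$,
$$\big[f_{t,x}+\nabla\Phi_s(b-nv-\hat x)\cdot h\big]\lesssim1/s.\tag{5.3}$$

### 5.2. The quadratic variation

**Lemma 5.2.** *Let $V_t=\mathbb E[\Delta_t(p,f)^2\mid\mathcal F_{t-1}]$ and $\alpha_t\ge\sum_x\varphi_t(\hat x)^2[f_{t,x}]^2$.*

(a) *We have*
$$\Big\|\sum_{t\le n}(V_t-\mathbb E_\theta V_t)\Big\|_2\lesssim\sum_{t\le\min(n,4\sqrt n)}\alpha_t+n^{1/4}\Big(\sum_{t\le n}\alpha_t^2\Big)^{1/2}+n^{-1/8}\sum_{t\le n}\alpha_t .$$

(b) *Let $f_{t,x}=\psi(\hat x/\sqrt t)\cdot h$. Then $t^{d/2}\mathbb E_\theta V_t\to\int G_1^2\,\psi\cdot B\psi$ as $t\to\infty$. The convergence is uniform over any family of functions $\psi:\mathbb R^d\to\mathbb R^d$ with bounded supremum and Lipschitz norms.*

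*Proof.* (a) We have $V_t=\sum_{x,y}p_t(x)p_t(y)c_{xy}(\theta_{t-1})$, where $c_{xy}(\theta)$ is the covariance of $f_{t,x}\circ\tau^x$ and $f_{t,y}\circ\tau^y$ under $P(\theta,\cdot)$. We may restrict the sum to $|x|,|y|\le2Rt$. Revealing the coordinates one at a time gives
$$|c_{xy}|\le[f_{t,x}][f_{t,y}]\,\tilde w(x-y),\qquad\tilde w(z)=\sum_qw(q)w(q+z),\tag{5.4}$$
and $\tilde w$ is summable. Hence $\|V_t\|_2\lesssim\alpha_t$.

Let $m=\lceil\sqrt n\rceil$. For $t>2m$, define $V_t'$ by replacing each $p_t(x)$ in this sum with $g_t(\hat x)\rho_{t-m,t}(x)$. By Proposition 4.4 and (5.4), $\|V_t-V_t'\|_2\lesssim r_m\alpha_t\lesssim n^{-1/8}\alpha_t$.

The variable $\rho_{t-m,t}(x)$ is $O(m^d)$ and depends on $O(m^{d+1})$ space–time coordinates. After subtracting constants we may assume $\|f_{t,x}\|_\infty\lesssim[f_{t,x}]$. By (B1), $c_{xy}$ then has total weight $O([f_{t,x}][f_{t,y}])$. So $V_t'$ is a function of $\theta_{t-m},\dots,\theta_{t-1}$ of total weight $O(n^C\alpha_t)$. Coupling from time $t-2m$ gives
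$$\big|\mathbb E[V_t'\mid\mathcal F_{t-2m}]-\mathbb E_\theta V_t'\big|\lesssim n^C\eta^m\alpha_t .$$
The variables $V_t'-\mathbb E[V_t'\mid\mathcal F_{t-2m}]$ are orthogonal within each residue class modulo $2m$. Their sum therefore has $L^2$ norm $O((m\sum\alpha_t^2)^{1/2})$. This proves (a).

(b) Take $n=t$ above. The same coupling lets us compute the mean of $V_t'$ under $\mathbb P$. By (4.4) we may then replace $\rho_{t-m,t}$ by $\rho(t,\cdot)$. The restriction $|x|,|y|\le2Rt$ can be dropped at an exponentially small cost. Thus
$$\mathbb E_\theta V_t=\sum_{x,y}g_t(\hat x)g_t(\hat y)\,\psi(\hat x/\sqrt t)\cdot B_{y-x}\,\psi(\hat y/\sqrt t)+O(t^{-d/2-1/8}).$$
By (5.4), $|B_z|\lesssim\tilde w(z)$. For fixed $z=y-x$, the sum over $x$ is a Riemann sum, and after multiplication by $t^{d/2}$ it tends to $|\Gamma|\int G_1^2\,\psi\cdot B_z\psi$. Dominated convergence in $z$ concludes the proof. □

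The matrix $B$ is symmetric because $B_{-z}=B_z^{\rm T}$, and nonnegative by (b). This proves Proposition 2.1(c).

### 5.3. Dimensions two and higher

Let $d\ge2$. We first show that, almost surely,
$$\sup_u\big|F_n(u)-\mathbb E_\theta F_n(u)+n^{-1/2}\nabla\Phi(u)\cdot\mathfrak m_n\big|=o(r_n).\tag{5.5}$$
For $b=x_n+a$, put $\mathcal R(n,a)=\mathcal E(n,a)+\nabla\Phi_n(b-nv)\cdot\mathfrak m_n$. This is again a sum of the form $\sum_t\Delta_t(p,\cdot)$. For $t\le n/2$, (5.3) and the mean value theorem give
$$[f_{t,x}+\nabla\Phi_n(b-nv)\cdot h]\lesssim(\sqrt t+|\hat x|)/n .$$
For $t>n/2$ we bound the two terms separately, using (5.1) and $|\nabla\Phi_n|\lesssim n^{-1/2}$. Lemma 4.1 and Proposition 4.3 yield
$$\|\mathcal R(n,a)\|_k^2\lesssim n^{-2}\sum_{t\le n}t^{1-d/2}+n^{-d/2}\lesssim n^{-\min(d,3)/2}.$$

The same two results, with Doob's inequality, give
$$\|\mathfrak m_N\|_k\lesssim\sqrt N\,r_N,\qquad\Big\|\max_{N\le n\le2N}|\mathfrak m_n-\mathfrak m_N|\Big\|_k\lesssim N^{1/2-d/4}.$$
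Moreover, $|\partial_i\nabla\Phi(u)|\lesssim e^{-cu_i^2}$. So $\nabla\Phi_n(x_n+a-nv)$ varies by $O(\delta N^{-1/2})$ over $\varrho$-distances $\delta\ge N^{-1/2}$.

Take a net of $\mathcal T_N$ with mesh $\delta=1/\log N$. These estimates and Lemma 5.1 give, for large $k$,
$$\Big\|\sup_{\mathcal T_N}|\mathcal R|\Big\|_k\lesssim(\log N)^{(d+1)/k}N^{-\min(d,3)/4}+(\log N)^{-1/16}r_N\lesssim(\log N)^{-1/16}r_N .$$
Markov's inequality and Borel–Cantelli along $N=2^j$ show that $\sup_a|\mathcal R(n,a)|=o(r_n)$ almost surely. Passing from integer corners to real $u$ costs $O(|\mathfrak m_n|/n)$, which is also $o(r_n)$ by the bounds on $\mathfrak m$. This proves (5.5).

*Proof of Theorem 1(iii).* For $d\ge3$ the martingale $\mathfrak m_n$ is bounded in $L^2$, so it converges. Now use (5.5) and (3.7). The lower bound $\kappa_n\ge cn^{-1/2}$ holds because $F_n$ is constant on cubes of side $n^{-1/2}$, while $\nabla\Phi(0)\ne0$. □

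*Proof of Theorem 1(ii).* Fix $e\in\mathbb R^2$ and let $V_t$ be the conditional variances of $e\cdot\mathfrak m_t$. Since $\int G_1^2=1/(4\pi\sqrt{\det\Sigma})$, Lemma 5.2(b) gives $t\,\mathbb E_\theta V_t\to e\cdot B'e$. By Lemma 5.2(a) with $\alpha_t=Ct^{-1}\mathbf 1\{N\le t<2N\}$,
$$\Big\|\sum_{N\le t<2N}(V_t-\mathbb E_\theta V_t)\Big\|_2\lesssim N^{-1/8}.$$
This is summable along $N=2^j$. As $V_t\ge0$, it follows that $\sum_{t\le n}V_t/\log n\to e\cdot B'e$ almost surely.

The increments of $\mathfrak m$ are bounded. So (M3) shows that $\mathfrak m_n/\sqrt{\log n}$ converges in law to $\mathcal N(0,B')$, and that almost surely
$$\limsup_n\frac{|e\cdot\mathfrak m_n|}{\sqrt{2\log n\,\log\log\log n}}=(e\cdot B'e)^{1/2}.$$
This holds simultaneously for a countable dense set of vectors $e$. By compactness, the upper limit then commutes with the supremum over the bounded set $\{\nabla\Phi(u):u\in\mathbb R^2\}$. Now use (5.5) and (3.7). □

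### 5.4. Dimension one

By (3.7), we may center $F_n$ at $\mathbb E_\theta F_n$. Let $\Delta_t$ be the martingale increments of a linear combination of values $F_n(u_i)$, with fixed coefficients. For $J\subset[1,n)$, put $M_J=n^{1/4}\sum_{t\in J}\Delta_t$, and let $\langle M_J\rangle$ be the sum of the conditional variances of its increments.

By (5.1) we may take $\alpha_t=C(t(n-t)n)^{-1/2}$ for $t\in J$, and $\alpha_t=0$ otherwise. Lemmas 4.1 and 5.2(a) give, uniformly in $J$ and the $u_i$,
$$\sum_{t\in J}\mathbb E_\theta|n^{1/4}\Delta_t|^4\lesssim n^{-1}\log n,\qquad\|\langle M_J\rangle-\operatorname{Var}M_J\|_2\lesssim n^{-1/8}.\tag{5.6}$$
Add to $M_J$ an independent $\mathcal N(0,\varepsilon^2)$ variable, split into $n$ independent increments of equal variance. By (M2), the sum is within Kolmogorov distance $C_\varepsilon n^{-1/20}$ of $\mathcal N(0,\operatorname{Var}M_J+\varepsilon^2)$. By the symmetry of the added variable,
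$$\mathbb P_\theta(|M_J|>x)\le4\exp\Big(-\frac{x^2}{2(\operatorname{Var}M_J+\varepsilon^2)}\Big)+C_\varepsilon n^{-1/20}.\tag{5.7}$$

*Convergence in law.* The times with $\min(t,n-t)\le\varepsilon n$ contribute $O(\sqrt\varepsilon)$ to the variance. At the other times, (5.3) allows us to replace $f_{t,x}$ by $-G_{n-t}(\sqrt n\,u-\hat x)h$, and Lemma 5.2(b) applies. Summing over $t$ and letting $\varepsilon\to0$, we see that the covariance of $n^{1/4}F_n$ converges to (2.1), uniformly in $u,u'$.

The Gaussian approximation above gives convergence of the finite-dimensional distributions. Lemma 5.1 gives asymptotic equicontinuity in the metric $|\arctan u-\arctan u'|$. This proves the first assertion of Theorem 1(i).

Using $G_t^2=(4\pi\Sigma t)^{-1/2}G_{t/2}$, the limiting variance at $u$ is
$$\frac B{4\pi\Sigma}\,G_{1/2}(u)\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\sigma_*^2e^{-u^2/\Sigma},\qquad\sigma_*^2=\frac B{4\sqrt\pi\,\Sigma^{3/2}}.$$

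*Upper limit.* Fix $\varepsilon>0$. For $N=2^j$, take a net of $\mathcal T_N$ with mesh $(\log N)^{-\varepsilon}$ and $O((\log N)^{2\varepsilon})$ points. Apply (5.7) at each point, with
$$x^2=2(1+3\varepsilon)(\sigma_*^2+2\varepsilon^2)\log\log N.$$
The probability that $n^{1/4}|\mathcal E(n,a)|>x$ somewhere on the net is $O((\log N)^{-1-\varepsilon})$, which is summable in $j$.

By Lemma 5.1 with $k>16/\varepsilon$, almost surely for large $j$, every value of $\mathcal E$ on $\mathcal T_N$ is within $r_N$ of its value at the nearest point of the net. The ratio of the two times tends to one. Letting $\varepsilon\to0$ shows that the upper limit in Theorem 1(i) is at most $\sigma_*$.

*Lower bound on the upper limit.* Assume $\sigma_*>0$, and take $u=0$. Let $A$ be a large integer and $n=n_j=A^j$. Split the times into $J'=[1,n_{j-1}]$ and $J=(n_{j-1},n_j)$. Then $\operatorname{Var}M_{J'}\lesssim A^{-1/2}$. By (5.7) and Borel–Cantelli, $|M_{J'}|\le CA^{-1/4}\sqrt{\log j}$ for large $j$, almost surely. Also, $\operatorname{Var}M_J\ge\sigma_*^2-CA^{-1/2}$ for large $j$.

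Apply (M2) to $M_J/\sqrt{\operatorname{Var}M_J}$, conditionally on $\mathcal F_{n_{j-1}}$. By (5.6) and Jensen's inequality, the error has expectation $O(n_j^{-1/20})$. These errors are therefore almost surely summable in $j$. Hence, for each $\varepsilon\in(0,1)$,
$$\sum_j\mathbb P_\theta\Big(M_J\ge\sqrt{2(1-\varepsilon)\operatorname{Var}M_J\,\log j}\ \Big|\ \mathcal F_{n_{j-1}}\Big)=\infty\quad\text{almost surely}.$$
The $j$th event belongs to $\mathcal F_{n_j}$. By Lévy's conditional Borel–Cantelli lemma, infinitely many of these events occur. Since $\log j\sim\log\log n_j$, letting $\varepsilon\to0$ and $A\to\infty$ completes the proof of Theorem 1. □

## 6. Proofs: the concrete models

*Proof of Theorem 3(i).* Couple $K(\tau^x\theta,\cdot)$ and $K(\tau^x\theta',\cdot)$ maximally, independently over $x$. By (2.2) and induction, (B1) holds with $c_t$ the $t$-fold convolution of $(d_q)$.

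In [11], conditions (A6) and (A7) give the first inequality in (2.2) when $\theta$ and $\theta'$ differ at finitely many sites. The general case follows from the Feller property assumed there and the lower semicontinuity of total variation. Condition (A9)(a) is $\sum_qd_q<1$.

Condition (A5) says that $\pi_z\ge c\gamma_z$ almost surely, for a probability vector $(\gamma_z)$ whose support lies in no affine hyperplane. Let $\Lambda=\{z:\mu_e(\pi_z)>0\}$. Redefine $\pi$ as $(\gamma_z)$ on the local null set where this inequality fails or $\pi$ charges a step outside $\Lambda$. In the stationary environment this almost surely changes no transition probability, and now (B2) holds. □

*Proof of Theorem 3(ii).* Update both copies with the same uniform random variables. They remain between the copies started from $\mathbf 0$ and $\mathbf 1$. Disagreements spread at speed at most $R'$, the range of $K$. So $c_t(x)=Ce^{-ct}\mathbf 1\{|x|\le R't\}$ satisfies (B1). □

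*Proof of Theorem 3(iii).* We use a model of the type studied in [6]. Let the $\theta_t^x$ be independent symmetric signs, and let $a$ be the uniform law on $\{0,\pm e_1,\dots,\pm e_d\}$. With $\varepsilon=1/(4d+2)$, set
$$\pi_z(\theta)=a_z+\varepsilon\theta^0\big(\mathbf 1\{z=e_1\}-\mathbf 1\{z=-e_1\}\big).$$
Then $\Gamma=\mathbb Z^d$, $v=0$ and $h=2\varepsilon\theta^0e_1$. Hence $B=4\varepsilon^2\,\mathbb E[\rho(0,0)^2]\,e_1\otimes e_1\ne0$.

Take $y=\lfloor\sqrt n\rfloor e_1$ and consider the solution $Z_t=p_t-g_n(y)\rho(t,\cdot)$ under $\mathbb P$. With $s=n-t-1$, the martingale increments of $Z_n(y)$ are
$$\varepsilon\sum_xZ_t(x)\theta_t^x\big(a^{*s}(y-x-e_1)-a^{*s}(y-x+e_1)\big).$$
Let $\delta>0$ be small, $1\le t\le\delta n$ and $\sum_i|x_i|\le\sqrt t$. By the local CLT and its difference version [21, Section 2.3], for large $n$ the last factor is at least $cn^{-(d+1)/2}$, and
$$\mathbb EZ_t(x)=a^{*t}(x)-g_n(y)\ge ct^{-d/2}.$$
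Orthogonality and Jensen's inequality now give
$$\mathbb E\,Z_n(y)^2\ge cn^{-d-1}\sum_{t\le\delta n}t^{-d/2}\ge c\,r_n^2\varphi_n(y)^2.$$
This matches the upper bound in Theorem 2. □

## APPENDIX: LIMIT THEOREMS USED IN THE PROOFS

In (M1)–(M3), $(\Delta_t)$ are martingale differences, $M_n=\sum_{t\le n}\Delta_t$, and $\langle M\rangle_n$ is the sum of their conditional variances up to time $n$.

**(M1)** (Burkholder–Rosenthal [18, Theorem 2.12].) For $k\ge2$,
$$\mathbb E|M_n|^k\le C_k\Big(\mathbb E\langle M\rangle_n^{k/2}+\sum_{t\le n}\mathbb E|\Delta_t|^k\Big).$$

**(M2)** (Heyde–Brown [20], Haeusler [16].) The Kolmogorov distance between $M_n$ and $\mathcal N(0,1)$ is at most
$$C\Big(\sum_{t\le n}\mathbb E\Delta_t^4+\mathbb E(\langle M\rangle_n-1)^2\Big)^{1/5},$$
with $C$ universal.

**(M3)** Suppose that the increments are uniformly bounded. If $b_n\to\infty$ and $\langle M\rangle_n/b_n$ tends to a constant $\sigma^2$ in probability, then $M_n/\sqrt{b_n}$ converges in law to $\mathcal N(0,\sigma^2)$ [18, Corollary 3.1]. Almost surely, either $\langle M\rangle_\infty<\infty$ and $M_n$ converges, or $\limsup|M_n|/\sqrt{2\langle M\rangle_n\log\log\langle M\rangle_n}=1$ [15, 24].

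**(M4)** (Chaining [25, Theorem 2.2.4].) Let $Y$ be a process on a countable bounded metric space which has $\delta$-nets of size $O(\delta^{-d-1})$ for $\delta\le1$. Suppose that $\|Y_\iota-Y_{\iota'}\|_k\le\varrho(\iota,\iota')^{1/8}$, with $k\ge32(d+1)$. Then the supremum of $|Y_\iota-Y_{\iota'}|$ over $\varrho(\iota,\iota')\le\delta$ has $L^k$ norm $O(\delta^{1/16})$.
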